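\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Xd}{X^{\downarrow}}

\begin{document}

\title[Phase transitions in the Gauss--Lucas theorem]{Phase transitions in the Gauss--Lucas theorem for random polynomials with i.i.d.\ roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

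\begin{abstract}
Consider a polynomial of degree $n$ whose roots are drawn independently from a radially symmetric law on the unit disk, with radial density of order $(1-r)^\alpha$ near the boundary. O'Rourke and Williams proved that the largest critical point pairs with the largest root, with Gaussian or stable fluctuations, when $\alpha>-0.095$. They conjectured that this holds for all $\alpha>-1$. We show that it holds exactly when $\alpha>1/\sqrt2-1$. We also find the limit law of the largest modulus of a zero of the $k$-th derivative for every $\alpha>-1$ and every fixed $k$. To first order, which we treat without radial symmetry, the distance to the circle is given by the smallest zero of a Laguerre polynomial. When $k\to\infty$ and $k=o(n)$, differentiating $k$ times reduces the largest modulus by $(1+o(1))k/n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

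By the Gauss--Lucas theorem, differentiating a complex polynomial never produces a zero outside the convex hull of the original ones. We ask how far inside the outermost zero of a derivative lies for
\[
p_n(z):=\prod_{j=1}^n(z-X_j),
\]
where the \emph{roots} $X_1,\dots,X_n$ are i.i.d.\ with a law $\mu$ on the closed unit disk.

The global picture is well understood. The empirical measure of the critical points tends to $\mu$, by work of Pemantle and Rivin \cite{PR} and Kabluchko \cite{K}. The same is true for the $k$-th derivative whenever $k=o(n)$ \cite{MV,ANP,Z}, and the case of $k$ proportional to $n$ is treated in \cite{O,J}. Locally, a typical root has a critical point at distance of order $1/n$ \cite{H,KS,OW2}. These results do not locate the outermost zero.

That problem was taken up by O'Rourke and Williams \cite{OW} for radially symmetric $\mu$ with radial density of order $(1-r)^\alpha$. For $\alpha>-0.095$ they showed that the largest critical point is close to $1-1/n$ times the largest root, and they found its fluctuations. They conjectured that their results extend to all $\alpha>-1$, and that $k$ derivatives move the roots inward by about $k/n$.

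We show that the first conjecture is true for $\alpha>1/\sqrt2-1=-0.2928\ldots$ and false otherwise, and we determine what happens in the remaining range. For the outermost zero and fixed $k$, the second conjecture is true exactly when $\alpha>-1/2$. For $k\to\infty$ with $k=o(n)$, it is true for every $\alpha>-1$.

\subsection{Outline}
Section \ref{sec:results} states the results and compares them with earlier work. Section \ref{sec:first} proves the first-order result, Section \ref{sec:laws} the limit laws, and Section \ref{sec:grow} the result for growing $k$. The appendix contains three deterministic lemmas and the facts we need about sums of independent variables.

\subsection{Notation}
Limits are taken as $n\to\infty$. The constants $c,C>0$ and all implied constants may depend on $\mu$, and on $k$ when it is fixed. We write $O_\P,o_\P$ for bounds in probability and $\Rightarrow$ for convergence in distribution. An event holds \emph{with high probability} if its probability tends to $1$. The unit circle is $\T$, the open disk with center $u$ and radius $s$ is $B(u,s)$, Euler's beta function is $\mathrm B$, and $\partial=d/dw$.

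Let $\Xd$ be the root of largest modulus, with ties broken by index, and let $R_n:=|\Xd|$. Let $W$ be a zero of $p_n^{(k)}$ of largest modulus, and put
\[
\rho_{n,k}:=|W|,\qquad L_n:=n(1-\rho_{n,k}).
\]

\section{Main results}\label{sec:results}

Throughout, $X$ has law $\mu$, $\alpha>-1$, and $\beta:=1+\alpha>0$. We use two hypotheses.

\begin{assumption}\label{ass:A}
For all $u\in\T$ and $0<s\le1$, we have $cs^{1+\beta}\le\mu(B(u,s))\le Cs^{1+\beta}$.
\end{assumption}

\begin{assumption}\label{ass:B}
The law $\mu$ is radially symmetric, and $\P(1-|X|\le t)\sim\kappa t^\beta$ as $t\downarrow0$ for some $\kappa>0$.
\end{assumption}

\begin{remark}
Neither hypothesis requires a density. Assumption \ref{ass:B} implies Assumption \ref{ass:A}, and so does the standing assumption of \cite{OW}. Assumption \ref{ass:B} holds if the radial density is asymptotic to $\kappa\beta(1-r)^\alpha$. Under Assumption \ref{ass:A}, the function
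\[
a(u):=\E\frac{u}{u-X},\qquad u\in\T,
\]
is continuous (see \eqref{eq:holder}) and satisfies $\Re a\ge1/2$. If $\mu$ is radially symmetric, then $a\equiv1$.
\end{remark}

Under Assumption \ref{ass:B}, define a norming sequence $b_n$ and a complex random variable $H$ as follows.
\begin{itemize}
\item If $\beta>1$, then $b_n=\sqrt n$ and $H$ is a centered, rotation invariant Gaussian with $\E|H|^2=\E[|X|^2/(1-|X|^2)]$.
\item If $\beta=1$, then $b_n=\sqrt{n\log n}$ and $H$ is such a Gaussian with $\E|H|^2=\kappa/4$.
\item If $\beta<1$, then $b_n=n^{1/(1+\beta)}$ and $H$ is the centered $(1+\beta)$-stable variable whose L\'evy measure is the image under $\zeta\mapsto1/\zeta$ of
\begin{equation}\label{eq:nu}
\nu(d\zeta):=\frac{\kappa\beta}{2\pi}(\Re\zeta)^{\beta-1}\mathbf 1_{\{\Re\zeta>0\}}\,d^2\zeta .
\end{equation}
\end{itemize}
We also set $h:=\frac{\kappa\beta}{\pi}\mathrm B(\beta+\frac12,\frac32)$. Our first theorem summarizes the results for critical points.

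\begin{theorem}[Summary for the first derivative]\label{thm:friendly}
Suppose Assumption \ref{ass:B} holds. Let $k=1$, $\rho_n:=\rho_{n,1}$ and $\alpha_*:=1/\sqrt2-1$.
\begin{enumerate}[(i)]
\item If $\alpha>\alpha_*$, then $\rho_n<1-1/n$ with high probability, and
\[
\frac{n^2}{b_n}\cdot\frac{W-\Xd(1-1/n)}{\Xd/R_n}\Rightarrow H .
\]
Both conclusions fail for every $\alpha\le\alpha_*$. The weaker estimate $\rho_n=R_n(1-1/n)+o_\P(1/n)$ holds if and only if $\alpha>-1/2$.
\item If $\alpha=\alpha_*$, then for real $x$,
\[
\P\big(n^{\sqrt2}(\rho_n-1+1/n)\le x\big)\to\exp\big(-\kappa\,\E(\Re H-x)_+^\beta\big).
\]
\item If $-1/2<\alpha<\alpha_*$, then for $x>0$,
\[
\P\big(n^{2\beta}(\rho_n-1+1/n)\le x\big)\to e^{-\kappa h/x}.
\]
\item If $\alpha=-1/2$, then $n(1-\rho_n)$ converges in distribution to a continuous law on $(0,1)$, given in Theorem \ref{thm:laws}(iv).
\item If $-1<\alpha<-1/2$, then for $x>0$,
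\[
\P\big(n^{3/(4\beta+1)}(1-\rho_n)>x\big)\to\exp\Big(-\frac{4^\beta\kappa^2\,\Gamma(1+\beta)^2}{\sqrt{2\pi}\,\Gamma(2\beta+\frac32)}\,x^{2\beta+1/2}\Big).
\]
\end{enumerate}
\end{theorem}

This is the case $k=1$ of Theorems \ref{thm:first}--\ref{thm:laws} below. To state them, fix $k\ge1$ and put
\[
P_l(w):=(1-\partial)^kw^l=(-1)^l\,l!\,L_l^{(k-l)}(w),\qquad 0\le l\le k+1,
\]
where $L_l^{(k-l)}$ is a Laguerre polynomial. The zeros of $P_l$ are simple. They are positive for $l\le k$, and $P_{k+1}$ has $k$ positive zeros and a zero at the origin \cite[\S\S5.1--5.2]{Sz}. Let $\lambda_l$ be the smallest zero of $P_l$. Since $P_l'=lP_{l-1}$,
\[
k=\lambda_1>\lambda_2=k-\sqrt k>\dots>\lambda_{k+1}=0 .
\]
Call $\beta$ \emph{exceptional} if $1/\beta\in\{2,\dots,k+1\}$. Put $M:=\max\{1,\lfloor1/\beta\rfloor\}$, and for non-exceptional $\beta$ put $m:=\min\{M,k+1\}$. In that case $m\beta<1$ whenever $\beta<1$.

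\begin{theorem}[First order, without symmetry]\label{thm:first}
Suppose Assumption \ref{ass:A} holds and $k$ is fixed.
\begin{enumerate}[(i)]
\item If $\beta\ge1$, then
\[
\rho_{n,k}=\max_{j:X_j\ne0}\Big\{|X_j|-\frac kn\Re\frac1{a(X_j/|X_j|)}\Big\}+o_\P(1/n).
\]
\item If $\beta<1$ is not exceptional, then $L_n\to\lambda_m\min_{u\in\T}\Re(1/a(u))$ in probability.
\end{enumerate}
\end{theorem}

For radially symmetric $\mu$, the limit of $n(R_n-\rho_{n,k})$ is therefore a staircase in $\beta$. It equals $k$ for $\beta>1/2$. It drops to $\lambda_l$ as $\beta$ decreases through $1/l$, and it is $0$ for $\beta<1/(k+1)$.

\begin{theorem}[Sharp threshold for pairing]\label{thm:pair}
Suppose Assumption \ref{ass:B} holds and $k$ is fixed. Let
\[
\Xi_n:=\frac{n^2}{b_n}\cdot\frac{W-\Xd(1-k/n)}{\Xd/R_n}.
\]
\begin{enumerate}[(i)]
\item If $\beta>1/\sqrt2$, then $\Xi_n\Rightarrow kH$ and $\P(\rho_{n,k}<1-k/n)\to1$.
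\item If $\beta=1/\sqrt2$, then $\Xi_n$ is not tight, and $\P(\rho_{n,k}<1-k/n)$ has a limit in $(0,1)$.
\item If $\beta<1/\sqrt2$, then $|\Xi_n|\to\infty$ in probability and $\P(\rho_{n,k}>1-k/n)\to1$.
\end{enumerate}
\end{theorem}

The limit laws involve the following quantities. Set $c_1:=1$, and for $m\ge2$ set
\[
c_m:=-\frac{P_m''(\lambda_m)}{2m(m-1)P_m'(\lambda_m)}.
\]
This is positive because $\lambda_m$ is the smallest zero. Put
\begin{equation}\label{eq:params}
\begin{gathered}
\tau:=m\beta+\frac{m-1}2,\qquad x_n:=n^{-(1-m\beta)/\tau},\\
K:=\frac{\sqrt m\,\big(\kappa\,m^\beta\,\Gamma(1+\beta)\big)^m}{m!\,\Gamma(1+\tau)\,(4\pi c_m)^{(m-1)/2}} .
\end{gathered}
\end{equation}
Finally, let $\beta_1:=1/\sqrt2$ and $\beta_2:=(\sqrt{73}-3)/16=0.3465\ldots$.

\begin{theorem}[Limit laws for every $\alpha$ and fixed $k$]\label{thm:laws}
Suppose Assumption \ref{ass:B} holds and $k$ is fixed. In (i)--(iii), $\beta$ is not exceptional.
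\begin{enumerate}[(i)]
\item If $m>\min\{2,k\}$, or if $m\le\min\{2,k\}$ and $\beta>\beta_m$, then for $x>0$,
\[
\P(L_n-\lambda_m>xx_n)\to\exp(-Kx^\tau).
\]
\item If $m\le\min\{2,k\}$ and $\beta=\beta_m$, then for real $x$,
\[
\P(L_n-\lambda_m>xx_n)\to\exp\big(-K\,\E(x+\lambda_m\Re H)_+^\tau\big).
\]
\item If $m\le\min\{2,k\}$ and $\beta<\beta_m$, put $f_n:=n^{-((m+1)\beta-1)/(1+\beta-\tau)}$. Then for $x>0$,
\[
\P(\lambda_m-L_n\le xf_n)\to\exp\big(-Kh\lambda_m^{1+\beta}\,\tau\,\mathrm B(\tau,1+\beta-\tau)\,x^{\tau-1-\beta}\big).
\]
\item Let $\beta=1/l$ with $2\le l\le k+1$. Let $\psi(\zeta_1,\dots,\zeta_l)$ be the smallest real part of a zero of $(1-\partial)^k\prod_j(w-\zeta_j)$. With $t_1:=0$, put
\[
\Lambda(x):=\frac{(\kappa\beta)^l}{l!\,(2\pi)^{l-1}}\int_{(0,\infty)^l\times\mathbb R^{l-1}}\mathbf 1_{\{\psi(y+\ii t)\le x\}}\prod_{j=1}^ly_j^{\beta-1}\,dy\,dt_2\cdots dt_l .
\]
Then $L_n\Rightarrow L_\infty\le\lambda_{l-1}$, where $\P(L_\infty>x)=e^{-\Lambda(x)}$ for $x<\lambda_{l-1}$. On that range $\Lambda$ is finite and continuous, and it is positive exactly when $x>\lambda_l$. If $l=2$, then $L_\infty<k$ almost surely.
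\end{enumerate}
\end{theorem}

The staircase disappears when the number of derivatives grows.

\begin{theorem}[A growing number of derivatives]\label{thm:grow}
Suppose $\mu$ is radially symmetric and satisfies Assumption \ref{ass:A}. If $k=k_n\to\infty$ and $k=o(n)$, then
\[
\rho_{n,k}=R_n\Big(1-(1+o_\P(1))\frac kn\Big).
\]
\end{theorem}

We now compare these results with earlier work. For $k=1$ and $\alpha>-0.095$, Theorem \ref{thm:pair}(i) is the main theorem of \cite{OW}, normalized at $\alpha=0$ as in Theorem 2.6 of that paper. (For $\alpha>0$ they do not assume that $\kappa$ exists; see Remark \ref{rem:nolimit}.) We know of no later improvement of their range, and of no earlier limit law for the outermost zero of a higher derivative in this model.

From \cite{OW,KS,OW2} we take two ideas: controlling the field of the distant roots on a net, and expressing the fluctuation through the sum $\sum_jX_j/(u-X_j)$. The new phases come from clusters of roots. That two close roots on the circle create a critical point at a depth quadratic in their gap is known from the study of unitary characteristic polynomials \cite{D}. Lemma \ref{lem:poisson} is a Poisson limit in the spirit of Silverman and Brown \cite{SB}. Lemma \ref{lem:hard} uses the description of critical points as eigenvalues of a compression, as in Pereira \cite{P} and Malamud \cite{M}.

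We do not treat second-order behavior without radial symmetry, or $k$ comparable to $n$.

\section{Proof of the first-order result}\label{sec:first}

\subsection{Heuristic overview}
Near $u\in\T$, use the coordinate $z=u(1-w/n)$, and suppose $a\equiv1$ and $\beta<1$. Then $p_n$ looks like $e^{-w}q(w)$, where $q$ records the roots within $O(1/n)$ of $u$. So the zeros of $p_n^{(k)}$ are close to those of $(1-\partial)^kq$. Groups of $l$ roots at this scale occur about $n^{1-l\beta}$ times around the circle. The most favorable group consists of $m$ roots that nearly coincide with a point of $\T$. It gives $q\approx w^m$ and a zero at $w\approx\lambda_m$.

Two corrections compete. The group is not perfect, which pushes its zero inward, by about $x_n$ for the best group. The other roots move the zero by a heavy-tailed amount, typically of size $n^{-\beta/(1+\beta)}$. These two scales agree at $\beta_1$ and $\beta_2$. Below these values, the winner is a group with one more root unusually close behind it.

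\subsection{Parameters and the good event}
In this section only Assumption \ref{ass:A} is used. Since $(M+1)\beta>1$, we can fix $\gamma$ and $\eps_0$ with
\[
\frac{M+1}{(M+1)(1+\beta)-1}<\gamma<\min\Big\{1,\frac1\beta\Big\},\qquad 0<\eps_0<\min\{1,\beta\},\qquad\gamma(1+\eps_0)<1 .
\]
Put $r:=n^{-\gamma}$. Each of the quantities
\begin{equation}\label{eq:r}
(nr^{1+\eps_0})^{-1},\qquad(nr^\beta)^{-1},\qquad nr^{1+\beta},\qquad r^{-1}(nr^{1+\beta})^{M+1}
\end{equation}
is a negative power of $n$. Say that $X_j$ is \emph{far from} $u\in\T$ if $|X_j-u|>r$, and write $\sum^u$ for a sum over these $j$. For a large constant $C_0$, let $\G_n$ be the event that $1-R_n\le r/8$ and that, for every $u\in\T$:
\begin{enumerate}[(G1)]
\item $B(u,3r)$ contains at most $M$ roots;
\item $\big|\frac1n\sum^u\frac u{u-X_j}-a(u)\big|\le1/\log n$;
\item $\frac1n\sum^u|u-X_j|^{-1-\eps_0}\le C_0$.
\end{enumerate}

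Assumption \ref{ass:A} gives $\sup_{u\in\T}\E|u-X|^{-1-\eps_0}<\infty$. For $|x|\le1$ and $t:=\min\{|\xi-x|,|\xi'-x|\}$, we have
\begin{equation}\label{eq:holder}
\Big|\frac\xi{\xi-x}-\frac{\xi'}{\xi'-x}\Big|\le\min\Big\{\frac{|\xi-\xi'|}{t^2},\frac2t\Big\}\le2|\xi-\xi'|^{\eps_0}t^{-1-\eps_0}.
\end{equation}
In particular $a$ is H\"older continuous with exponent $\eps_0$.

\begin{lemma}\label{lem:good}
The event $\G_n$ holds with high probability.
\end{lemma}

\begin{proof}
Packing disks along $\T$ gives $\P(1-|X|\le s)\ge cs^\beta$, so $1-R_n\le r/8$ with high probability. A union bound over $O(1/r)$ disks of radius $4r$ shows that (G1) fails with probability $O(r^{-1}(nr^{1+\beta})^{M+1})=o(1)$.

For fixed $u$, the normalized sums in (G2) and (G3) have means $a(u)+O(r^{\eps_0})$ and $O(1)$. Their terms are independent, are bounded by $(nr^{1+\eps_0})^{-1}=n^{-c}$, and have total first absolute moment $O(1)$. Their variances are thus $O(n^{-c})$. By Bernstein's inequality, with high probability both sums are within $1/(2\log n)$ of their means at all points of a $1/n$-net of $\T$ of size $O(n)$.

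Now move from a net point to a point within $1/n$ of it. By (G1), at most $M$ roots enter or leave the sums, and each contributes $O(n^{-c})$. The other distances change by a factor of at most $2$, which gives (G3). By \eqref{eq:holder}, their total contribution to (G2) changes by $O(n^{-\eps_0})$, and so does $a$.
\end{proof}

Let $\xi=|\xi|u$ with $1-r/2\le|\xi|\le1+o(1)$. Every root far from $u$ satisfies $|\xi-X_j|\ge|u-X_j|/2$. So on $\G_n$, by \eqref{eq:holder},
\begin{equation}\label{eq:far}
\frac1n{\sum}^u\frac\xi{\xi-X_j}=a(u)+o(1),\qquad\frac1n{\sum}^u|\xi-X_j|^{-1-\eps_0}=O(1).
\end{equation}
Consequently $n^{-2}\sum^u|\xi-X_j|^{-2}=O(n^{-1}r^{\eps_0-1})=o(1)$.

\subsection{Local limits}
To prove that an estimate holds uniformly on $\G_n$, it is enough to take an arbitrary deterministic sequence of root configurations in $\G_n$ and verify the estimate along a subsequence. We use this repeatedly, together with the next lemma.

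\begin{lemma}\label{lem:local}
Take a sequence of configurations in $\G_n$ and points $v_n$ with $1-r/2\le|v_n|\le1$. Let $F_n(w):=p_n(v_n(1-w/n))$. Along a subsequence, $v_n\to u\in\T$, and suitable constant multiples of $F_n$ converge locally uniformly to $e^{-a(u)w}q(w)$, where $q$ is a monic polynomial of degree at most $M$. If $|v_n|=1$, all zeros of $F_n$ and $q$ lie in $\{\Re w\ge0\}$.
\end{lemma}

\begin{proof}
The zeros of $F_n$ are $\zeta_j=n(1-X_j/v_n)$. By \eqref{eq:far}, those coming from roots far from $v_n/|v_n|$ satisfy $\sum1/\zeta_j\to a(u)$ and $\sum|\zeta_j|^{-2}\to0$. Hence $\prod(1-w/\zeta_j)\to e^{-a(u)w}$ for these. There are at most $M$ other zeros. Along a subsequence, each converges or tends to infinity.
\end{proof}

We call $q$ a \emph{local limit at $v_n$}. By Hurwitz's theorem, the zeros of $F_n^{(k)}$ in bounded regions converge to those of $(a(u)-\partial)^kq$. We will also use the identity
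\begin{equation}\label{eq:scale}
(a-\partial)^k(w-\zeta)^l=a^{k-l}P_l(a(w-\zeta)).
\end{equation}

\subsection{The proof of Theorem \ref{thm:first}}
(i) Here $M=1$. If $|X_j|\ge1-r/2$, the local limit at $X_j$ is $q=w$. Since $|k/a|\le2k$, the polynomial $p_n^{(k)}$ has exactly one zero $W_j$ within $3k/n$ of $X_j$, and uniformly on $\G_n$,
\begin{equation}\label{eq:Wj}
W_j=X_j\Big(1-\frac{k+o(1)}{n\,a(X_j/|X_j|)}\Big).
\end{equation}
Conversely, let $z$ be a zero of $p_n^{(k)}$ with $|z|\ge1-r/4$. A local limit at $z$ satisfies $((a-\partial)^kq)(0)=0$, so $q=w+k/a$. Hence some root $X_j$ lies within $3k/n$ of $z$, and $z=W_j$. As $R_n\ge1-r/8$ and $nr\to\infty$, part (i) follows.

(ii) Let $u_0$ minimize $\Re(1/a)$, with minimum $A_0$. We first show $L_n\ge\lambda_mA_0-o(1)$ on $\G_n$. This is trivial if $m=k+1$, so let $m=M\le k$. Suppose $L_n\to x<\infty$ along a sequence of configurations, and let $q$ be a local limit at $W/|W|$. Then $(a(u)-\partial)^kq$ vanishes at $x$, so $1\le\deg q\le m$. Lemma \ref{lem:walsh} gives $x\ge\lambda_mA_0$.

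For the upper bound, put $\eps_n:=1/\log n$. Take at least $cn$ disjoint disks of radius $\eps_n/n$, centered at points of $\T$ within $\eps_n$ of $u_0$. Each contains at least $m$ roots with probability at least $c(n^{-\beta}\eps_n^{1+\beta})^m$. These probabilities have sum tending to infinity, because $m\beta<1$. Multinomial counts are negatively associated, so by Chebyshev's inequality some disk contains at least $m$ roots with high probability.

A local limit $q$ at the center of that disk is divisible by $w^m$. If $m=M$, then $q=w^m$. If $m=k+1$, then $(a(u_0)-\partial)^kq$ vanishes at $0$. In both cases $\lambda_m/a(u_0)$ is a zero of $(a(u_0)-\partial)^kq$, so $L_n\le\lambda_mA_0+o(1)$. \qed

\section{Proof of the limit laws when $k$ is fixed}\label{sec:laws}

Assumption \ref{ass:B} is in force in this section. Until Subsection \ref{sec:pairproof} we also assume $\beta<1$, and we put $s_n:=b_n/n=n^{-\beta/(1+\beta)}$.

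\subsection{Clusters of roots}
In this subsection $m$ is any integer with $1\le m\le k+1$ and $m\beta<1$, and $\tau,x_n,K$ are given by \eqref{eq:params}. For a set $I$ of indices, let $v_I$ be the mean of $X_I:=(X_j)_{j\in I}$, and let $u_I:=v_I/|v_I|$. Define
\[
\sigma_I:=\frac1n\sum_{j\notin I}\frac{X_j}{u_I-X_j},\qquad V_I:=\frac1{n^2}\sum_{j\notin I}\frac1{|u_I-X_j|^2},\qquad Z_I:=|\sigma_I|+\sqrt{V_I}.
\]
When $|I|=m$, define the \emph{cost} of $I$ by
\[
Q_I:=\frac nm\sum_{j\in I}(1-|X_j|)+c_mn^2\sum_{j\in I}|X_j-v_I|^2 .
\]
If $Q_I\le1$, the roots $X_I$ lie within $O(1/n)$ of $u_I$. Call $I$ \emph{isolated} if all other roots are far from $u_I$. Below, $\delta_0$ is the constant of Lemma \ref{lem:expand}.

\begin{lemma}\label{lem:cluster}
Let $\eta_n\to0$. The following hold uniformly on $\G_n$ and over isolated $I$ with $Q_I\le\eta_n$. We have $Z_I=o(1)$, the polynomial $p_n^{(k)}$ has exactly one zero $W_I=v_I(1-w/n)$ with $|w-\lambda_m|\le\delta_0$, and
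\begin{equation}\label{eq:cluster}
n(1-|W_I|)=\lambda_m+Q_I-\lambda_m\Re\sigma_I+o(Q_I+\lambda_mZ_I).
\end{equation}
\end{lemma}

\begin{proof}
We drop the subscript $I$. The bound $Z=o(1)$ follows from \eqref{eq:far}. For $j\in I$, let $\zeta_j:=n(1-X_j/v)$. Then $\sum\zeta_j=0$ and $\sum|\zeta_j|^2=O(Q)$. Expanding $|X_j|=|v|\,|1-\zeta_j/n|$ gives
\[
n(1-|v|)=\frac nm\sum_{j\in I}(1-|X_j|)+O(Q/n)=O(Q).
\]
Each $\Re\zeta_j$ is at least $n(1-1/|v|)=-O(Q)$, and these real parts sum to zero. So $\Re\zeta_j=O(Q)$, and
\[
-\Re\sum_{j\in I}\zeta_j^2=n^2\sum_{j\in I}|X_j-v|^2+o(Q).
\]

For $j\notin I$, let $y_j:=v/(n(v-X_j))$. Then $\sum|y_j|^2\le4V$. By the first bound in \eqref{eq:holder}, and since $V\ge c/n$,
\[
\sum_{j\notin I}y_j=1-\frac mn+\sigma+O(n|u-v|V)=1+\sigma+O(V).
\]
Lemma \ref{lem:expand} now gives the unique zero, with
\[
w=\lambda_m-\lambda_m\sigma-c_m\sum\zeta_j^2+o(Q)+O(\lambda_mZ^2).
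\]
Finally, $n(1-|W_I|)=n(1-|v|)+\Re w+O((\lambda_m+Q)/n)$, and $1/n=O(Z^2)$.
\end{proof}

\begin{lemma}\label{lem:count}
For $0<x\le1$, we have $\E\,\#\{I:Q_I\le x\}\le C(x/x_n)^\tau$. If $x=x(n)\to0$, this expectation is asymptotic to $K(x/x_n)^\tau$. Moreover, for $t>0$,
\begin{equation}\label{eq:firstmoment}
\E\,\#\{I:Q_I\le x,\ Z_I>t\}\le C\Big(\frac x{x_n}\Big)^\tau\Big(\frac{s_n}t\Big)^{1+\beta}=Cn^{1-(m+1)\beta}x^\tau t^{-1-\beta}.
\end{equation}
\end{lemma}

\begin{proof}
Take $I=\{1,\dots,m\}$, and write $1-|X_j|=xy_j/n$ and $\arg(X_j/X_1)=\sqrt x\,t_j/n$. On $\{Q_I\le x\}$ the variables $y_j,t_j$ are bounded. This gives the upper bound, since $n^m(x/n)^{m\beta}(\sqrt x/n)^{m-1}=(x/x_n)^\tau$.

If $x\to0$, then uniformly on bounded sets $Q_I/x$ tends to
\[
Q^\circ:=\frac1m\sum_jy_j+c_m\sum_j(t_j-\bar t)^2,
\]
where $\bar t$ is the mean of the $t_j$. So the expectation is asymptotic to $(x/x_n)^\tau\,\omega\{Q^\circ\le1\}$, where
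\[
\omega:=\frac{(\kappa\beta)^m}{m!\,(2\pi)^{m-1}}\prod_jy_j^{\beta-1}\,dy\,dt_2\cdots dt_m .
\]
By scaling, $\omega\{Q^\circ\le1\}=\Gamma(1+\tau)^{-1}\int e^{-Q^\circ}d\omega$. The quadratic form $\sum(t_j-\bar t)^2$ in $t_2,\dots,t_m$ has determinant $1/m$, and evaluating the integral gives $K$.

For \eqref{eq:firstmoment}, condition on $X_I$ and apply Lemma \ref{lem:sums}(iii).
\end{proof}

\begin{lemma}\label{lem:poisson}
Fix $l\ge1$. Let $\mathcal C_n$ be a Borel set of $l$-tuples that is invariant under permutations and under rotations about $0$. Suppose that each tuple in $\mathcal C_n$ lies within $t_n$ of some point of $\T$, where $nt_n^{1+\beta}\to0$. With $J=\{1,\dots,l\}$, suppose that $\binom nl\P(X_J\in\mathcal C_n)\to\Lambda<\infty$.
\begin{enumerate}[(i)]
\item The number of $l$-sets $I$ with $X_I\in\mathcal C_n$ converges in distribution to a Poisson variable with mean $\Lambda$.
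\item Let $\phi_n$ be a real function on $\mathcal C_n$ with the same invariances. Suppose that $\binom nl\P(X_J\in\mathcal C_n,\ \Re H\ge\phi_n(X_J))\to\Lambda'$, with $H$ independent of the roots. Then the number of $I$ with $X_I\in\mathcal C_n$ and $\Re\sigma_I\ge s_n\phi_n(X_I)$ converges in distribution to a Poisson variable with mean $\Lambda'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Count only those $I$ for which no other root lies within $6t_n$ of $u_I$. The expected number of discarded sets is $O(nt_n^{1+\beta})=o(1)$, and the remaining sets are pairwise disjoint. So the $s$-th factorial moment of the count is $(1+o(1))\binom nl^s$ times the probability that $s$ given disjoint sets are all counted.

Condition on these $s$ tuples lying in $\mathcal C_n$. By rotation invariance, their points $u_I$ are independent and uniform on $\T$, and they are independent of the values $\phi_n(X_I)$. Hence, with probability $1-o(1)$, none of the sets is discarded. This gives the limit $\Lambda^s$ in (i).

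For (ii), fix distinct values of the $u_I$. The roots in the other $s-1$ tuples contribute $O(1/n)=o(s_n)$ to $\sigma_I$. By Lemma \ref{lem:sums}(ii), the variables $\Re\sigma_I/s_n$ converge jointly to independent copies of $\Re H$. Their joint distribution functions converge uniformly, because the limit is continuous. Dominated convergence in the $u_I$ gives the limit $(\Lambda')^s$. The method of moments completes the proof.
\end{proof}

Two consequences will be used several times. For $x>0$,
\begin{equation}\label{eq:minQ}
\P\big(\min_IQ_I>xx_n\big)\to e^{-Kx^\tau}.
\end{equation}
Also, since $(\log n)^\tau nr^{1+\beta}\to0$ by \eqref{eq:r}, with high probability
\begin{equation}\label{eq:iso}
\text{every $I$ with $Q_I\le x_n\log n$ is isolated.}
\end{equation}

\subsection{The proof of Theorem \ref{thm:laws} when $m\le k$}\label{sec:mk}
Let $\beta<1$ be non-exceptional with $m=M\le k$, and write $\lambda:=\lambda_m>0$. By (G1), every $I$ with $Q_I\le1$ is isolated on $\G_n$.

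\emph{Step 1: the outermost zero comes from a cluster.}
By Theorem \ref{thm:first}, there is a sequence $\eps_n\to0$ such that $|L_n-\lambda|\le\eps_n$ with high probability. On the intersection of this event with $\G_n$, any local limit $q$ at $W/|W|$ satisfies $((1-\partial)^kq)(\lambda)=0$. By Lemma \ref{lem:walsh}, $q=w^m$. Hence there is a deterministic $\eta_n\to0$, which we may take at least $1/\log n$, such that $W=W_I$ for some $I$ with $Q_I\le\eta_n$. By Lemma \ref{lem:cluster},
\begin{equation}\label{eq:min}
L_n-\lambda=\min_{Q_I\le\eta_n}\Delta_I,\qquad\Delta_I:=n(1-|W_I|)-\lambda=Q_I-\lambda\Re\sigma_I+o(Q_I+Z_I).
\end{equation}

\emph{Step 2: only cheap clusters matter.}
The exponent $\tau-1-\beta=(m-1)\beta+(m-3)/2$ is negative for $m\le2$ and positive for $m\ge3$. Since $(m+1)\beta>1$, for $m\ge3$ we get
\[
(s_n/x_n)^{1+\beta}=n^{1-(m+1)\beta}x_n^{\tau-1-\beta}\to0 .
\]
For $m\le2$, the relation $s_n=o(x_n)$ means $\beta\tau>(1+\beta)(1-m\beta)$. This reads $2\beta^2>1$ for $m=1$ and $8\beta^2+3\beta>2$ for $m=2$. Thus $s_n/x_n$ tends to $0$ in case (i), equals $1$ in case (ii), and tends to $\infty$ in case (iii).

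Let $\ell_n:=x_n$ in cases (i) and (ii), and $\ell_n:=f_n$ in case (iii). Then
\[
\pi_n:=(\ell_n/x_n)^\tau(s_n/\ell_n)^{1+\beta}=n^{1-(m+1)\beta}\ell_n^{\tau-1-\beta}
\]
tends to $0$ in case (i) and equals $1$ otherwise. In case (iii) it follows that $f_n/s_n\to\infty$.

Fix a large $A$. Summing \eqref{eq:firstmoment} over dyadic ranges of $Q_I$ gives
\[
\E\,\#\Big\{I:A\ell_n<Q_I\le1,\ Z_I>\frac{Q_I}{4\lambda}\Big\}\le
\begin{cases}CA^{\tau-1-\beta}\pi_n&\text{if }m\le2,\\ Cn^{1-(m+1)\beta}&\text{if }m\ge3.\end{cases}
\]
The right side tends to $0$ if we let $n\to\infty$ and then $A\to\infty$. When there is no such $I$, every cluster in \eqref{eq:min} with $Q_I>A\ell_n$ has $\Delta_I>A\ell_n/2$.

By \eqref{eq:firstmoment} again, the maximum of $Z_I$ over $Q_I\le A\ell_n$ is $O_\P(\ell_n)$, and it is $o_\P(\ell_n)$ in case (i). So for these clusters the errors in \eqref{eq:min} are uniformly $o_\P(\ell_n)$. It therefore suffices to find the limit law of
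\[
\Delta^A:=\ell_n^{-1}\min_{Q_I\le A\ell_n}(Q_I-\lambda\Re\sigma_I)
\]
and then let $A\to\infty$.

\emph{Step 3: the three regimes.}
In case (i) the terms $\sigma_I$ are negligible, and the result is \eqref{eq:minQ}.

In case (ii), apply Lemma \ref{lem:poisson}(ii) with $\mathcal C_n=\{Q\le Ax_n\}$ and $\phi_n=(Q/x_n-x)/\lambda$. By Lemma \ref{lem:count},
\[
-\log\P(\Delta^A>x)\to K\int_0^A\tau t^{\tau-1}\,\P(x+\lambda\Re H\ge t)\,dt .
\]
As $A\to\infty$, this tends to $K\,\E(x+\lambda\Re H)_+^\tau$, which is finite because $\tau<1+\beta$.

In case (iii), fix $x>0$ and put $T:=nf_n$. The expected number of $I$ with $Q_I\le Af_n$ is $O((f_n/x_n)^\tau)=O(T^{1+\beta}/n)$. By Lemma \ref{lem:sums}(iv) and a union bound, for all these $I$ at once,
\[
(\Re\sigma_I)_+=\frac1n\max_{j\notin I}\Big(\Re\frac{X_j}{u_I-X_j}\Big)_++o_\P(f_n).
\]
So, up to an $o_\P(1)$ change in $x$, the event $\{\Delta^A\le-x\}$ is the existence of a pair $(I,j)$ with $j\notin I$ and
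\begin{equation}\label{eq:Ij}
Q_I\le Af_n,\qquad\frac\lambda n\Re\frac{X_j}{u_I-X_j}\ge Q_I+xf_n .
\end{equation}
By Lemmas \ref{lem:count} and \ref{lem:sums}(ii), and because $\pi_n=1$, the expected number of such pairs tends to
\begin{equation}\label{eq:frechet}
Kh\lambda^{1+\beta}\int_0^A\tau t^{\tau-1}(x+t)^{-1-\beta}\,dt .
\end{equation}

The $m+1$ roots in \eqref{eq:Ij} lie within $t_n=O(1/T)$ of $u_I$, and $nt_n^{1+\beta}=O((s_n/f_n)^{1+\beta})\to0$. If the same $m+1$ roots form a second pair $(I',j')$, then $j\in I'$, so $1-|X_j|=O(f_n/n)$. Given $X_I$, a root has this depth and lies within $t_n$ of $u_I$ with probability $O(t_n(f_n/n)^\beta)=o(T^{-1-\beta})$. Double counting is therefore negligible.

Lemma \ref{lem:poisson}(i) with $l=m+1$ now shows that $-\log\P(\Delta^A>-x)$ tends to \eqref{eq:frechet}. Letting $A\to\infty$ proves (iii). \qed

\subsection{The proof of Theorem \ref{thm:laws} when $m=k+1$}
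Now $\lambda_m=0$. We work on $\G_n$ and assume \eqref{eq:iso}. By Lemma \ref{lem:cluster} and \eqref{eq:minQ}, with high probability $L_n\le(1+o(1))\min_IQ_I$. In particular $L_n=O_\P(x_n)$.

For the converse, fix $A$ and take a sequence of configurations with $L_n\le Ax_n$. Form $F_n$ as in Lemma \ref{lem:local}, with $v_n=W/|W|$, and pass to a convergent subsequence. Then $F_n^{(k)}$ vanishes at the point $L_n$, which lies in the region $\Omega(Ax_n)$ of Lemma \ref{lem:hard}.

Each derivative of $F_n$ has its zeros in $\{\Re w\ge0\}$ by the Gauss--Lucas theorem. After normalization, it converges to $e^{-w}$ times a nonzero polynomial. So we may apply Lemma \ref{lem:hard} to $F_n^{(k-1)},\dots,F_n',F_n$ in turn. We find that $F_n$ has $k+1$ zeros in $\Omega(A'x_n)$ for some constant $A'$.

The corresponding roots form a set $I$ with $Q_I=O(x_n)$ and $|W-v_I|=o(1/n)$. By \eqref{eq:iso} this set is isolated, so $W=W_I$ and $L_n=(1+o(1))Q_I$. We conclude that $L_n=(1+o_\P(1))\min_IQ_I$, and \eqref{eq:minQ} finishes the proof. \qed

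\subsection{The proof of Theorem \ref{thm:laws}(iv)}
Here $M=l$. Applying \eqref{eq:minQ}, \eqref{eq:iso} and Lemma \ref{lem:cluster} with $m=l-1$ gives $L_n\le\lambda_{l-1}+o_\P(1)$.

The function $\psi$ is continuous, and adding $s$ to every $\zeta_j$ adds $\Re s$ to $\psi$. Hence its level sets have measure zero. On $\{\Re\zeta_j\ge0\}$, Lemma \ref{lem:walsh} gives $\psi\ge\lambda_l=\psi(0)$.

For $x<\lambda_{l-1}$, the part of this domain where $\psi\le x$ is bounded modulo imaginary translations. Indeed, suppose not, and translate so that the zero attaining $\psi$ lies in $[0,x]$. Along a sequence, some $\zeta_j$ tends to infinity. After normalization, $\prod(w-\zeta_j)$ then converges along a subsequence to a nonzero polynomial $q$ of degree less than $l$, and $(1-\partial)^kq$ has a zero in $[0,x]$. This contradicts Lemma \ref{lem:walsh}. So $\Lambda$ is finite and continuous on $x<\lambda_{l-1}$, and it is positive exactly when $x>\lambda_l$.

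For an $l$-set $I$, put $\zeta^I:=(n(1-X_j/u_I))_{j\in I}$. Let $N_n(x)$ count the sets with $\psi(\zeta^I)\le x$. The imaginary parts of the coordinates of $\zeta^I$ sum to zero, so the counted roots lie within $O(1/n)$ of $u_I$. Rescaling depths and angles by $n$, and using $l\beta=1$, gives $\E N_n(x)\to\Lambda(x)$. By Lemma \ref{lem:poisson}, $\P(N_n(x)=0)\to e^{-\Lambda(x)}$.

Fix $\eps>0$ with $x+\eps<\lambda_{l-1}$. For large $n$, on $\G_n$,
\[
N_n(x-\eps)\ge1\quad\Longrightarrow\quad L_n\le x\quad\Longrightarrow\quad N_n(x+\eps)\ge1 .
\]
For the first implication, take a local limit at $u_I$. Since $M=l$, its zeros are exactly the limits of the coordinates of $\zeta^I$. For the second, take a local limit at $W/|W|$. By Lemma \ref{lem:walsh} it has degree exactly $l$, and its zeros supply the set $I$. Letting $\eps\to0$ gives the limit law.

Finally, let $l=2$. Then $(1-\partial)^k[(w-\zeta_1)(w-\zeta_2)]=(w-\zeta_1-k)(w-\zeta_2-k)-k$. For $\zeta_1=y_1\le1$ and large $\zeta_2$, one zero is $k+y_1-k/\zeta_2+O(|\zeta_2|^{-2})$. Its real part is less than $k$ if $|\arg\zeta_2|\le\pi/4$ and $y_1\le1/(2|\zeta_2|)$. Since $\beta=1/2$, this region contributes at least $c\int_C^\infty t^{-1}\,t\,dt=\infty$ to $\lim_{x\uparrow k}\Lambda(x)$. Hence $L_\infty<k$ almost surely. \qed

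\subsection{The proof of Theorem \ref{thm:pair}}\label{sec:pairproof}
We now allow all $\beta>0$. Write $\Xd=X_{j_*}$ and $u:=\Xd/R_n$. Let $D_j:=1-|X_j|$, and let $D_*\le D_{**}$ be the two smallest of these depths. The points $n^{1/\beta}D_j$ converge to a Poisson process with intensity $\kappa\beta t^{\beta-1}dt$. Therefore
\begin{equation}\label{eq:gap}
n^{1/\beta}D_*\quad\text{and}\quad\big(n^{1/\beta}(D_{**}-D_*)\big)^{-1}\quad\text{are tight.}
\end{equation}

Suppose first that $\beta>1/2$, so that $M=1$. On $\G_n$, Lemma \ref{lem:expand} with $m=1$ applies in the coordinate $z=\Xd(1-w/n)$. It gives a zero $W_*$ of $p_n^{(k)}$ near $\Xd(1-k/n)$, whose fluctuations we now compute. Define
\[
S:=\sum_{j\ne j_*}\frac{X_j}{\Xd-X_j},\qquad S_0:=\sum_{j\ne j_*}\frac{X_j}{u-X_j},\qquad V_0:=\sum_{j\ne j_*}\frac1{|u-X_j|^2}.
\]
Given $u$ and all the moduli, the arguments of $X_j/u$, $j\ne j_*$, are independent and uniform. So $(S_0,V_0)$ has the law of the sums in Lemma \ref{lem:sums}(i) with the term $j_*$ removed. That term is $O_\P(1)$, since $\arg\Xd$ is uniform. Thus $S_0/b_n\Rightarrow H$ and $V_0=O_\P(b_n^2)$.

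We claim that $S-S_0=o_\P(b_n)$. If $\beta\le1$, this follows from $|S-S_0|\le2D_*V_0$ and $b_n=o(n^{1/\beta})$. If $\beta>1$, fix $s$ with $1<s<\min\{\beta,3\}$. By \eqref{eq:gap}, outside an event of arbitrarily small probability, $D_j-D_*\ge cD_j$ for all $j\ne j_*$. Given $u$ and the moduli, the terms
\[
\frac{X_j}{\Xd-X_j}-\frac{X_j}{u-X_j}=\sum_{i\ge1}(X_j/u)^i(R_n^{-i}-1)
\]
are independent and centered. Their variances are at most
\[
D_*^2\sum_{i\ge1}i^2(|X_j|/R_n)^{2i}\le CD_*^2D_j^{-3}\le CD_*^{s-1}D_j^{-s}.
\]
Since $\E D_1^{-s}<\infty$, the total variance is $o_\P(n)$. This proves the claim.

In Lemma \ref{lem:expand} we have $a=1+(S-1)/n$ and $V\le4V_0/n^2$. So $w=k-kS/n+o_\P(b_n/n)$, and
\begin{equation}\label{eq:Wstar}
\frac{n^2}{b_n}\cdot\frac{W_*-\Xd(1-k/n)}{u}=\frac{kS}{b_n}+o_\P(1)\Rightarrow kH .
\end{equation}

(i) We check that $W=W_*$ with high probability. For $\beta\ge1$, the proof of Theorem \ref{thm:first}(i) shows that $W$ is one of the $W_j$, and \eqref{eq:Wj} gives $|W_j|=|X_j|-k/n+o(1/n)$. Now use \eqref{eq:gap}.

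For $1/\sqrt2<\beta<1$, use Steps 1 and 2 of Subsection \ref{sec:mk} with $m=1$ and $x_n=n^{1-1/\beta}$. With probability close to $1$ for large $A$, the minimum in \eqref{eq:min} is attained among the roots with $nD_j\le Ax_n$. For these roots $\Delta_{\{j\}}=nD_j+o_\P(x_n)$ uniformly, and \eqref{eq:gap} applies again.

Hence $\Xi_n\Rightarrow kH$ by \eqref{eq:Wstar}. Since $b_n/n=o(n^{1-1/\beta})$, we also get $L_n-k=nD_*+o_\P(n^{1-1/\beta})$. This shows that $L_n>k$ with high probability. It also proves Theorem \ref{thm:laws}(i) for $\beta\ge1$, the only case that remained.

(ii) By Theorem \ref{thm:laws}(ii), $\P(L_n>k)\to\exp(-\kappa\E(k\Re H)_+^\beta)\in(0,1)$. Suppose $\Xi_n$ were tight. Then $W=W_*$ with high probability, by the uniqueness in Lemma \ref{lem:expand}. So \eqref{eq:Wstar} gives $(k-L_n)/s_n\le k\Re S/b_n+o_\P(1)$. Comparing limit laws, for all $x>0$,
\[
1-\exp\big(-\kappa\,\E(k\Re H-x)_+^\beta\big)\le\P(k\Re H\ge x).
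\]
For large $x$, Lemma \ref{lem:sums}(ii) shows that the right side is $O(x^{-1-\beta})$. The left side is at least $cx^\beta\,\P(k\Re H>2x)\ge c/x$. This is a contradiction.

(iii) We have $|\Xi_n|\ge(k-L_n)/s_n$. If $1/2<\beta<1/\sqrt2$, then $(k-L_n)/f_n$ has an almost surely positive limit in distribution by Theorem \ref{thm:laws}(iii), and $f_n/s_n\to\infty$. If $\beta\le1/2$, then $k-L_n$ itself has an almost surely positive limit, by Theorems \ref{thm:first}(ii) and \ref{thm:laws}(iv). \qed

\begin{remark}\label{rem:nolimit}
For $\beta>1$, the proof that $\Xi_n\Rightarrow kH$ uses only radial symmetry, Assumption \ref{ass:A} and \eqref{eq:gap}. These hold when the radial density is merely comparable to $(1-r)^\alpha$, as in \cite{OW}. Indeed, the expected number of pairs of depths below $An^{-1/\beta}$ that differ by at most $\eps n^{-1/\beta}$ is then $O_A(\eps)$.
\end{remark}

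\section{Proof of the result when $k\to\infty$}\label{sec:grow}

Assume the hypotheses of Theorem \ref{thm:grow}, and let $g(z):=p_n(z)/(z-\Xd)$. The upper bound on $\rho_{n,k}$ comes from a saddle point estimate. It is modeled on the local limit theorem for sums of Bernoulli variables. The lower bound comes from Montel's theorem.

\begin{lemma}\label{lem:saddle}
Fix $\eps\in(0,1/2)$ and $A>0$, and let $f$ be $p_n$ or $g$. Uniformly on $\G_n$ and for $1-(1-2\eps)k/n\le|z|/R_n\le1+Ak/n$, for large $n$,
\[
f^{(k)}(z)\ne0\qquad\text{and}\qquad\frac{kf^{(k-1)}(z)}{f^{(k)}(z)}=(1+o(1))\frac{kz}n .
\]
\end{lemma}

\begin{proof}
Let $|\xi-z(1+k/n)|\le\eps k/(2n)$. Then $|\xi|\ge R_n(1+\eps k/n)$, so every root is at distance at least $ck/n$ from $\xi$. Bound the terms from the at most $M$ roots that are not far from $\xi/|\xi|$, and the term from $\Xd$, using this distance. Use \eqref{eq:far} for the rest. With sums over the roots of $f$, we get
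\begin{gather*}
\frac{\xi f'(\xi)}{f(\xi)}=n+o(n)+O(n/k)=(1+o(1))n,\\
\sum_j|\xi-X_j|^{-2}=O\big(n^2/k^2+n(n/k)^{1-\eps_0}\big)=o(n^2/k).
\end{gather*}
Hence $\xi\mapsto z+kf(\xi)/f'(\xi)$ maps the disk above into itself, and it has a fixed point $\xi$. Put $t:=\xi-z=(1+o(1))kz/n$ and $a_j:=t/(\xi-X_j)$. Then $\sum a_j=k$ and $\sum|a_j|^2=o(k)$.

For $l\in\{k-1,k\}$, Cauchy's formula gives
\[
\frac{t^lf^{(l)}(z)}{l!\,f(\xi)}=\frac1{2\pi}\int_{-\pi}^\pi e^{-\ii l\theta}\prod_j\big(1+a_j(e^{\ii\theta}-1)\big)\,d\theta .
\]
Since $|1+x|\le\exp(\Re x+|x|^2/2)$, the integrand has modulus at most $\exp(-(k-o(k))(1-\cos\theta))$. For $\theta=s/\sqrt k$ with $s$ fixed, it equals
\[
\exp\Big(k(e^{\ii\theta}-1)-\ii l\theta+O\big(\theta^2\textstyle\sum|a_j|^2\big)\Big)\to e^{-s^2/2}.
\]
By dominated convergence, both integrals, including the factor $1/2\pi$, equal $(1+o(1))(2\pi k)^{-1/2}$. The lemma follows.
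\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grow}]
Lemma \ref{lem:saddle} with $f=p_n$, together with the Gauss--Lucas theorem, gives $\rho_{n,k}\le R_n(1-(1-2\eps)k/n)$ with high probability.

For the lower bound, let $\mathcal U:=\{z:|z|>R_n(1-(1+\eps)k/n)\}$. Let $\mathcal K$ be the set of $x$ with $|x|=R_n$ for which the $k$-th derivative of $(z-x)g(z)$ has no zero in $\mathcal U$. We must show that $\P(\Xd\in\mathcal K)\to0$. The set $\mathcal K$ depends only on $g$ and $R_n$. Given these, $\Xd$ is uniform on the circle of radius $R_n$. So it suffices to show that the length of $\mathcal K$ tends to zero uniformly on $\G_n$.

Suppose that it stays bounded below along a sequence of configurations. Then $\mathcal K$ contains points $x_1,x_2,x_3$ whose mutual distances lie between $ck/n$ and $k/n$. The $k$-th derivative of $(z-x)g(z)$ is $(z-x)g^{(k)}+kg^{(k-1)}$. So on $\mathcal U$, the rational function
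\[
\Phi(z):=z+kg^{(k-1)}(z)/g^{(k)}(z)
\]
omits every value in $\mathcal K$. Define
\[
\Psi_n(w):=\frac nk\Big(1-\frac{\Phi(x_1(1-kw/n))}{x_1}\Big),\qquad\Re w<1+\eps .
\]
These meromorphic functions omit the three values $\frac nk(1-x_i/x_1)$, the first of which is $0$. Along a subsequence the three values have distinct limits. Composing with the convergent M\"obius maps that send them to $0,1,\infty$, we see from Montel's theorem that $(\Psi_n)$ is a normal family.

By Lemma \ref{lem:saddle} with $f=g$, we have $\Psi_n(w)\to w-1$ for $\Re w<1$. By normality this convergence is locally uniform on all of $\Re w<1+\eps$. Hurwitz's theorem then gives a zero of $\Psi_n$ near $w=1$, which is a contradiction.
\end{proof}

\appendix
\section{Auxiliary results}

We use Walsh's coincidence theorem \cite[\S3.4]{RS} in the following form. Suppose $\Phi$ is symmetric and affine in each of $l$ variables, and $\zeta_1,\dots,\zeta_l$ lie in a closed half-plane. Then $\Phi(\zeta_1,\dots,\zeta_l)=\Phi(\zeta,\dots,\zeta)$ for some $\zeta$ in that half-plane.

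\begin{lemma}\label{lem:walsh}
Let $q(w)=\prod_{j=1}^l(w-\zeta_j)$ with $1\le l\le k+1$ and $\Re\zeta_j\ge0$. If $\Re a>0$, every zero of $(a-\partial)^kq$ has real part at least $\lambda_l\Re(1/a)$. If $(1-\partial)^kq$ vanishes at $\lambda_l$, then $q=w^l$.
\end{lemma}

\begin{proof}
Let $w$ be a zero of $(a-\partial)^kq$. By Walsh's theorem and \eqref{eq:scale}, $P_l(a(w-\zeta))=0$ for some $\zeta$ with $\Re\zeta\ge0$. So $w=\zeta+\lambda'/a$ with $\lambda'\ge\lambda_l$, which proves the first claim.

For the second, let $\lambda=\lambda_l$, and write $e_i$ for the elementary symmetric polynomials. The hypothesis says that $\sum_{i=1}^l(-1)^iP_{l-i}(\lambda)e_i(\zeta)=0$. Suppose that exactly $s\ge1$ of the $\zeta_j$ are nonzero, and let $y_1,\dots,y_s$ be their reciprocals. Then $\sum_{i=1}^s(-1)^iP_{l-i}(\lambda)e_{s-i}(y)=0$. By Walsh's theorem,
\[
U_s(y):=\sum_{i=1}^s(-1)^i\binom siP_{l-i}(\lambda)\,y^{s-i}
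\]
has a zero with $\Re y\ge0$. But $U_l(y)=y^lP_l(\lambda-1/y)$ has degree $l-1$ and only negative zeros. Moreover $U_j'=jU_{j-1}$ for each $j$. So $U_s$ has degree $s-1$ and only negative zeros, a contradiction.
\end{proof}

\begin{lemma}\label{lem:expand}
Let $1\le m\le k+1$. There is $\delta_0>0$ with the following property. Let
\[
F(w)=\prod_{j=1}^m(w-\zeta_j)\prod_i(1-y_iw),\qquad\sum_j\zeta_j=0,
\]
and put $\delta:=\max|\zeta_j|$, $a:=\sum y_i$ and $V:=\sum|y_i|^2$. If $\delta+|a-1|+V$ is small enough, then $F^{(k)}$ has exactly one zero with $|w-\lambda_m|\le\delta_0$, and
\[
w=\frac{\lambda_m}a-c_m\sum_j\zeta_j^2+O\big(\delta^3+\delta^2|a-1|+\lambda_mV\big).
\]
\end{lemma}

\begin{proof}
On $|w|\le k+2$ we have $\prod(1-y_iw)=e^{-aw}(1+E(w))$ with $|E(w)|\le CV|w|^2$. Let $q:=\prod(w-\zeta_j)$ and $\varpi:=\sum\zeta_j^2$. Then $q=w^m-\frac12\varpi w^{m-2}+O(\delta^3)$, where the middle term is absent if $m=1$. By \eqref{eq:scale}, the zeros of $F^{(k)}$ in $|w|\le k+1$ are those of
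\[
P_m(aw)-\frac{a^2\varpi}{2m(m-1)}P_m''(aw)+O(\delta^3)+a^{m-k}(a-\partial)^k(qE).
\]
The last term is $O(V)$ by Cauchy's estimates. Since $\lambda_m$ is a simple zero of $P_m$, Rouch\'e's theorem gives the unique zero. Taylor expansion then gives $aw=\lambda_m-c_ma^2\varpi+O(\delta^3+V)$. This proves the lemma for $m\le k$.

Let $m=k+1$. If $\delta=0$, the zero is $w=0$. Otherwise $|qE|\le CV\delta^{k+3}$ on $|w|\le2\delta$, so the last term above is $O(\delta^3)$ on $|w|\le\delta$. Rouch\'e's theorem on $|w|=\delta$ shows that the zero lies in this disk. Hence $aw=-c_ma^2\varpi+O(\delta^3)$.
\end{proof}

For $x>0$, let $\Omega(x):=\{w:0\le\Re w\le x,\ |w|\le\sqrt x\}$.

\begin{lemma}\label{lem:hard}
Let $F_n$ be polynomials with all zeros in $\{\Re w\ge0\}$. Suppose that $F_n\to e^{-w}q(w)$ locally uniformly, where $q$ is a nonzero polynomial. Fix $l\ge1$ and let $x=x(n)\to0$ be positive. If each $F_n'$ has at least $l$ zeros in $\Omega(x)$, then there is a constant $A$ such that $F_n$ has at least $l+1$ zeros in $\Omega(Ax)$ for all large $n$.
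\end{lemma}

\begin{proof}
Implied constants may depend on the sequence and on $l$, but not on $n$ or $A$. Let $\zeta_1,\dots,\zeta_N$ be the zeros of $F_n$. Fix a closed disk about $0$ containing no nonzero zero of $q$. Call $\zeta_j$ \emph{inner} if it lies in this disk, and \emph{outer} otherwise. There are $O(1)$ inner zeros, and they tend to $0$.

Divide out the inner zeros and take logarithmic derivatives at $0$. We find that $\sum_{\rm out}\zeta_j^{-1}$ converges to a limit with real part at least $1$, and that $\sum_{\rm out}\zeta_j^{-2}$ is bounded. Since $|y|^2=2(\Re y)^2-\Re(y^2)$ and $\Re\zeta_j^{-1}\ge0$, also $\sum_{\rm out}|\zeta_j|^{-2}=O(1)$.

Let $\mathsf T$ be the compression of $\operatorname{diag}(\zeta_j)$ to $\{v\in\C^N:\sum v_j=0\}$. By Cramer's rule,
\[
\frac{\det(w-\mathsf T)}{\prod(w-\zeta_j)}=\frac1N\sum_j\frac1{w-\zeta_j},
\]
so the eigenvalues of $\mathsf T$ are the zeros of $F_n'$. Choose an $l$-dimensional invariant subspace $\mathcal E$ on which all eigenvalues lie in $\Omega(x)$. The Hermitian part of $\mathsf T|_{\mathcal E}$ is positive semidefinite with trace at most $lx$, so its norm is at most $lx$. In a Schur basis, $\mathsf T|_{\mathcal E}$ therefore has off-diagonal entries $O(x)$, and its diagonal entries are at most $\sqrt x$ in modulus. Hence $\|\mathsf T|_{\mathcal E}\|=O(\sqrt x)$.

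Let $v\in\mathcal E$ be a unit vector and put $b:=\mathsf Tv$. For some scalar $\chi$,
\[
\zeta_jv_j=b_j+\chi\ \text{ for all }j,\qquad\|b\|=O(\sqrt x),\qquad\sum_j(\Re\zeta_j)|v_j|^2\le lx .
\]
For outer $j$ we have $(\Re\zeta_j)|v_j|^2=\Re(\zeta_j^{-1})|b_j+\chi|^2$. Summing gives $|\chi|^2\sum_{\rm out}\Re\zeta_j^{-1}\le2lx+O(\|b\|^2)$, so $\chi=O(\sqrt x)$. By the Cauchy--Schwarz inequality,
\[
\sum_{\rm out}|v_j|^2=O(x),\qquad\sum_{\rm out}v_j=\chi\sum_{\rm out}\zeta_j^{-1}+\sum_{\rm out}b_j\zeta_j^{-1}=O(\sqrt x).
\]
An inner zero outside $\Omega(Ax)$ has $\Re\zeta_j>Ax$ or $|\zeta_j|>\sqrt{Ax}$. In either case $v_j=O(A^{-1/2})$.

Let $J:=\{j:\zeta_j\in\Omega(Ax)\}$. We have shown that both $\|v|_{J^c}\|$ and $|\sum_{j\notin J}v_j|$ are $O(A^{-1/2}+\sqrt x)$. Suppose $|J|\le l$. Being constant on $J$ imposes at most $l-1$ linear conditions, so we can choose $v$ with this property. Then
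\[
\|v|_J\|\le\Big|\sum_{j\in J}v_j\Big|=\Big|\sum_{j\notin J}v_j\Big|.
\]
Thus $1=\|v\|=O(A^{-1/2}+\sqrt x)$, which is false when $A$ and $n$ are large.
\end{proof}

The last lemma collects standard facts about sums of independent variables. Part (i) is essentially contained in \cite{OW}, under a density hypothesis.

\begin{lemma}\label{lem:sums}
Suppose Assumption \ref{ass:B} holds. Let $Y_j:=X_j/(1-X_j)$, $\Sigma_n:=\sum_{j\le n}Y_j$ and $\Sigma_n':=\sum_{j\le n}|1-X_j|^{-2}$. In (ii)--(iv), assume $\beta<1$.
\begin{enumerate}[(i)]
\item $\Sigma_n/b_n\Rightarrow H$ and $\Sigma_n'=O_\P(b_n^2)$.
\item For distinct $u_1,\dots,u_s\in\T$, the sums $b_n^{-1}\sum_jX_j/(u_i-X_j)$ converge jointly to independent copies of $H$. Both $\P(\Re Y_1>t)$ and $\P(\Re H>t)$ are asymptotic to $ht^{-1-\beta}$ as $t\to\infty$.
\item For $T>0$, $\P(|\Sigma_n|+\sqrt{\Sigma_n'}>T)\le CnT^{-1-\beta}$.
\item If $T/b_n\to\infty$ and $\eps>0$, then
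\[
\P\big(|(\Re\Sigma_n)_+-\max_j(\Re Y_j)_+|>\eps T\big)=o(nT^{-1-\beta}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\P(|1-X|^{-1}>t)\le Ct^{-1-\beta}$, and averaging over the argument gives $\E Y_1=0$. As $t\downarrow0$, the measures $t^{-1-\beta}\P((1-X)/t\in\cdot)$ converge vaguely to the measure $\nu$ of \eqref{eq:nu}.

If $\beta>1$, then $\E Y_1^2=0$ and $\E|Y_1|^2=\E[|X|^2/(1-|X|^2)]<\infty$. Part (i) follows from the central limit theorem and Markov's inequality.

If $\beta=1$, summing over dyadic annuli about $1$ gives
\[
\E|Y_1|^2\mathbf 1_{\{|Y_1|\le T\}}\sim\frac\kappa2\log T,\qquad\E Y_1^2\mathbf 1_{\{|Y_1|\le T\}}=o(\log T).
\]
Truncating at $T=\sqrt n\log\log n$ changes no term with high probability, and it shifts the mean by $O(n/T)=o(b_n)$. Lindeberg's theorem and Markov's inequality give (i).

Now let $\beta<1$. Near $u_i$, all coordinates of the centered vector $\mathbf Y:=(X/(u_i-X))_i$ except the $i$-th are bounded. So, away from the origin, $n\P(\mathbf Y/b_n\in\cdot)$ converges to the sum of $s$ copies of the L\'evy measure of $H$, one on each complex coordinate axis. The tail bound allows us to pass to the limit in
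\[
n\,\E\big[e^{\ii\langle\theta,\mathbf Y\rangle/b_n}-1-\ii\langle\theta,\mathbf Y\rangle/b_n\big],
\]
where the inner product is that of $\mathbb R^{2s}$. This proves the joint convergence. Next,
\[
\nu\{\Re(1/\zeta)>1\}=\frac{\kappa\beta}{2\pi}\int_0^1y^{\beta-1}\,2\sqrt{y(1-y)}\,dy=h,
\]
which gives the tail of $\Re Y_1$. The tail of the stable variable $\Re H$ is asymptotic to that of its L\'evy measure \cite[\S1.2]{ST}.

Put $p:=nT^{-1-\beta}$, and let $0<\delta\le1$. Call $j$ \emph{big} if $|1-X_j|^{-1}>\delta T$. The expected number of big indices is $O(\delta^{-1-\beta}p)$. The sum of the other $Y_j$ has mean $O(\delta^{-\beta}pT)$ and variance $O(\delta^{1-\beta}pT^2)$. The sum of the other $|1-X_j|^{-2}$ has mean $O(\delta^{1-\beta}pT^2)$. For (iii) we may assume $p$ is small; take $\delta=1$ and apply the inequalities of Chebyshev and Markov. Part (iii) also gives the bound on $\Sigma_n'$ in (i).

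For (iv), take $\delta<\eps/2$ and note that $p\to0$. Outside an event of probability $O(\delta^{-2-2\beta}p^2+\delta^{1-\beta}\eps^{-2}p)$, at most one index is big, and the other $Y_j$ have a sum of modulus at most $\eps T/2$. The difference in (iv) is then at most $\eps T$. Let $n\to\infty$ and then $\delta\to0$.
\end{proof}

\end{document}
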